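\documentclass[10pt,twoside,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathfrak D}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\prt}{\partial}

\begin{document}

\title[Moments of polytopes: relations and reconstruction]
{Algebraic relations between moments of polytopes and the optimal order of reconstruction}
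\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{moments, harmonic moments, polytopal measures, inverse potential problem}
\subjclass[2020]{Primary 44A60; Secondary 31B20, 52B11, 14N05}

\begin{abstract}
We prove that a generic simplicial polytope with $n$ vertices in $\bR^d$, convex or not and of any combinatorial type, is determined by its moments of order $O(n^{1/d})$. For $d\ge3$ it is determined by its harmonic moments of order $O(n^{1/(d-1)})$. Both exponents are optimal, and these moments generate the field of all moments. For polytopes with $O(n)$ edges we find, up to an additive constant, both the order needed for reconstruction and the order of the first algebraic relation. For harmonic moments in $\bR^3$ both equal $\sqrt{3n}+O(1)$. For plane polygons we compute the dimensions of the moment varieties of all orders.
\end{abstract}

\maketitle

\section{Introduction and main results}

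\subsection{Basic notions and background}

Let $\mu$ be a signed measure with compact support in $\bR^d$, $d\ge2$. Its \emph{moments} are the numbers
\[
m_I(\mu)=\int w^I\,d\mu(w),\qquad I\in\mathbb Z_{\ge0}^d,
\]
and $|I|$ is the \emph{order} of $m_I$. A \emph{harmonic moment} of order $j$ is the integral of a homogeneous harmonic polynomial of degree $j$. Harmonic moments are the coefficients in the expansion of the potential of $\mu$ at infinity. By a theorem of Novikov \cite{Nov} they separate domains which are star-shaped about a common point. They do not always separate non-convex polygons \cite{BS}. In $\bR^3$ they are the multipole coefficients of gravimetry, where a homogeneous non-convex polyhedron is a standard model of an irregular body \cite{We}.

A polytope with $n$ vertices depends on $dn$ parameters, so its moments are algebraically dependent. Two questions arise. At what order does the first relation appear? At what order do the moments determine the polytope, and with it all the higher moments?

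Burman, Fr\"oberg and Shapiro \cite{BFS} described the fields generated by the harmonic and anti-harmonic moments of plane polygons, and posed the corresponding problem for the fields and rings of general moments of polytopes. Kohn, Shapiro and Sturmfels \cite{KSS} introduced the moment varieties of simplicial polytopes. They found all relations among the moments along one axis, treated simplices and quadrilaterals, and noted that the dimension is $dn$ once enough moments are taken.

The published bounds on the order needed for reconstruction are, to our knowledge, all linear in $n$. A convex $n$-gon is determined by its complex moments of order at most $2n-3$ \cite{MVKW}. A convex polytope with $n$ vertices is determined by $O(dn)$ axial moments of order at most $2n-1$ \cite{GLPR}; see \cite{KS} for other convex bodies. In the worst case a linear bound cannot be avoided, since rotating a regular $n$-gon about its centre preserves all moments of order less than $n$. On the other hand, the number of moments exceeds $dn$ already at an order comparable to $n^{1/d}$. We show that for generic polytopes this count of parameters gives the right order of magnitude. For finitely supported measures the analogous dimension count is the Alexander--Hirschowitz theorem \cite{AH}. That theorem does not apply here, because the contribution of a vertex to a moment depends on all its neighbours.

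\subsection{The main object: polytopal measures of a given type}

By a \emph{type} with $n$ vertices we mean a nonzero simplicial $(d-1)$-cycle $K=\sum_\si c_\si\si$ with integer coefficients, where $\si$ runs over the $d$-element subsets of $\{1,\dots,n\}$, listed in increasing order. The sets $\si$ with $c_\si\ne0$ are the \emph{facets}, and we require every vertex to lie in a facet. Two vertices are \emph{adjacent}, and form an \emph{edge}, if they lie in a common facet. The \emph{degree} of a vertex is the number of vertices adjacent to it.

For $\xx=(x_1,\dots,x_n)\in(\bR^d)^n$ let $x_\si$ be the matrix with columns $x_v$, $v\in\si$. Let $\lambda_\si$ be the Lebesgue measure on the convex hull of these columns and the origin, and put
\[
\mu_{K,\xx}=\sum_\si c_\si\operatorname{sign}(\det x_\si)\,\lambda_\si .
\]
The density of $\mu_{K,\xx}$ is the winding number of the cycle $K$ with vertices placed at $\xx$. If this cycle is the oriented boundary of a polyhedron, convex or not, then $\mu_{K,\xx}$ is the Lebesgue measure of the polyhedron. The moments of $\mu_{K,\xx}$ are polynomials in $\xx$ with rational coefficients, see \eqref{eq:Psi}, so they make sense for complex $\xx$. We call $\xx$ \emph{generic} if its $dn$ coordinates are algebraically independent over $\bQ$. Almost every real $\xx$ is generic.

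We treat two cases in parallel. In the \emph{general case} the word ``moments'' refers to all the $m_I$. In the \emph{harmonic case} we assume $d\ge3$, and the word refers to the harmonic moments given by a fixed homogeneous basis of harmonic polynomials with rational coefficients. The number of moments of order at most $r$ is, respectively,
\[
N(r)=\binom{r+d}{d}\qquad\text{or}\qquad N(r)=\binom{r+d}{d}-\binom{r+d-2}{d}.
\]
We set $N(r)=0$ for $r<0$ and define
\[
r_0=\min\{r: N(r)\ge dn\}.
\]
For fixed $d$ the number $r_0$ is comparable to $n^{1/d}$ in the general case and to $n^{1/(d-1)}$ in the harmonic case.

We say that the moments of order at most $r$ \emph{determine the generic polytope of type $K$} if the following holds. Let $\xx$ be generic, let $K'$ be any type with $n'\le n$ vertices, and let $\yy\in(\bC^d)^{n'}$ be arbitrary. If $(K,\xx)$ and $(K',\yy)$ have the same moments of order at most $r$, then they differ only by a renumbering of the vertices. This is impossible for $r<r_0$, for reasons of dimension.

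\subsection{Main results about the relations and the reconstruction}

Our first theorem puts no restriction on the dimension or on the type.

\begin{theorem}\label{Th:All}
Let $K$ be any type with $n$ vertices.
\begin{enumerate}
\item If $N(r-1)\ge d(d+1)n$, then the moments of order at most $r$ generate a field of transcendence degree $dn$.
\item These moments determine the generic polytope of type $K$ if $N(r-2)\ge d(d+1)n$ in the general case, and if $N(r-2)\ge 2d(d+1)n$ in the harmonic case.
\item In the general case, the moments of order at most $n^{1/d}/(2d(d+1))$ are algebraically independent.
\end{enumerate}
\end{theorem}

As $n\to\infty$, the order in (ii) exceeds the lower bound $r_0$ only by the factor $(d+1)^{1/d}$ in the general case, and by the factor $(2d+2)^{1/(d-1)}$ in the harmonic case. These factors disappear when the number of edges is linear in $n$.

\begin{theorem}\label{Th:Sparse}
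For all $d$ and $\kappa\ge1$ there is a constant $C=C(d,\kappa)$ with the following property. Let $K$ be a type with $n$ vertices and at most $\kappa n$ edges.
\begin{enumerate}
\item The moments of order at most $r_0-C$ are algebraically independent.
\item The moments of order at most $r_0+C$ determine the generic polytope of type $K$. In the harmonic case the competing type $K'$ is here assumed to have at most $\kappa n$ edges as well.
\end{enumerate}
\end{theorem}

A triangulated $2$-sphere with $n$ vertices has $3n-6$ edges, and for harmonic moments in $\bR^3$ one has $N(r)=(r+1)^2$. This gives the following result on the inverse problem of Newtonian potential theory.

\begin{corollary}\label{Cr:Space}
There is an absolute constant $C$ with the following property. Among the homogeneous polyhedra of unit density in $\bR^3$ bounded by a triangulated sphere with at most $n$ vertices, a generic polyhedron with $n$ vertices is determined by its multipole coefficients of order at most $\sqrt{3n}+C$. For each combinatorial type with $n$ vertices, the coefficients of order at most $\sqrt{3n}-C$ satisfy no algebraic relation. The same holds for general moments, with $\sqrt[3]{18n}$ in place of $\sqrt{3n}$.
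\end{corollary}

\begin{remark}
For fixed $K$ and $K'$, the set of $\xx$ where uniqueness fails is constructible over $\bQ$. If it has no generic point, it lies in an algebraic hypersurface. Thus the exceptional polyhedra of each type in Corollary \ref{Cr:Space} lie in a hypersurface.
\end{remark}

Next we turn to the fields and rings asked about in \cite{BFS}. Let $G\subset S_n$ be the group of permutations preserving the oriented cycle $K$. Let $\RR$ be the $\bC$-algebra generated by all the $m_I$, and let $\RR_r\subset\RR$ be the subalgebra generated by the (general or harmonic) moments of order at most $r$.

\begin{corollary}\label{Cr:Field}
Let $r$ be as in Theorem \ref{Th:All}(ii) or Theorem \ref{Th:Sparse}(ii). Then $\RR_r$ and $\RR$ both have the field of fractions $\bC(\xx)^G$. Moreover, there is a nonzero $\DD\in\RR_r$ such that
\[
\RR_r[1/\DD]=\RR[1/\DD]=\bC[\xx]^G[1/\DD].
\]
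\end{corollary}

In the plane we can compute the transcendence degree exactly. We state the result for the \emph{normalized moments} $m_I/m_0$, which are the affine coordinates on the moment varieties of \cite{KSS}.

\begin{theorem}\label{Th:Plane}
For all $n\ge3$ and $r\ge0$, the normalized moments of order at most $r$ of a plane $n$-gon generate a field of transcendence degree
\[
\min\Bigl\{2n,\ \binom{r+2}{2}-1\Bigr\}.
\]
If $r_1$ is the least $r$ with $\binom{r+2}{2}>2n$, then the least order at which the normalized moments determine the generic unoriented $n$-gon is $r_1$ or $r_1+1$.
\end{theorem}

The proofs rest on one observation. The generating function of the moments has a simple pole for each vertex. Moving a vertex creates a double pole there, while moving the other vertices does not. We show that a pole in generic position cannot be cancelled to high order at the origin by a small space of functions independent of that pole.

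Section \ref{Sec:Poles} makes this observation precise. In Section \ref{Sec:Rank} we use it to estimate transcendence degrees. Section \ref{Sec:Unique} contains the proofs of uniqueness, and Section \ref{Sec:Plane} deals with polygons. Section \ref{Sec:Outlook} lists what remains open.

\section{The generating function and its poles}\label{Sec:Poles}

Let $t=(t_1,\dots,t_d)$. For $z\in\bC^d$ put $\ell_z=1-z\cdot t$, where the dot is the standard bilinear product, and abbreviate $\ell_v=\ell_{x_v}$. We sum the known generating function of a simplex (see \cite{GPSS} or \cite[Lemma 2.1]{KSS}) over the facets and obtain
\begin{equation}\label{eq:Psi}
\Psi(t):=\sum_I\frac{(|I|+d)!}{I!}\,m_I(\mu_{K,\xx})\,t^I
=\sum_\si c_\si\frac{\det x_\si}{\prod_{v\in\si}\ell_v}.
\end{equation}

Let $X=\bC^d$ in the general case and $X=\{t\in\bC^d:t\cdot t=0\}$ in the harmonic case. The cone $X$ is irreducible and spans $\bC^d$. Its coordinate ring $S=\bigoplus_jS_j$ is a graded domain, $\dim S_{\le r}=N(r)$, and $\dim S_j$ is nondecreasing and tends to infinity. Put
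\[
R_r=S/S_{>r}.
\]
Every power series in $t$ has a class in $R_r$, and $\equiv$ denotes equality of these classes.

For a homogeneous polynomial $f$ of degree $j$ we have $f(\prt_t)\Psi(0)=(j+d)!\int f\,d\mu_{K,\xx}$. The functional $F\mapsto f(\prt_t)F(0)$ annihilates the multiples of $t\cdot t$ exactly when $f$ is harmonic. So in both cases the moments of order at most $r$ are the coordinates of $\Psi$ in a basis of $R_r$. Write $\prt_{v,i}=\prt/\prt x_{v,i}$ and $\nabla_v=(\prt_{v,1},\dots,\prt_{v,d})$. By the Jacobian criterion, the transcendence degree of these moments is
\begin{equation}\label{eq:rho}
\rho(r)=\dim\operatorname{span}\{\prt_{v,i}\Psi\}_{v,i},
\end{equation}
where the span is taken in $R_r$ at a generic point. From now on, until Section \ref{Sec:Plane}, we fix a generic $\xx$.

For $z\ne0$ let $X_z=X\cap\{\ell_z=0\}$, and let $X_v=X_{x_v}$. The variety $X_z$ is isomorphic to a nonempty open subset of the projectivization of $X$. Hence it is irreducible, and no nonzero homogeneous element of $S$ vanishes on it identically.

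In the next two lemmas $k\subset\bC$ is a subfield, $U\subset R_r$ is a subspace defined over $k$, and the coordinates of $z\in\bC^d$ are algebraically independent over $k$. The first lemma is proved by differentiating with respect to a generic point, a device familiar from \cite{EKL}.

\begin{lemma}\label{Lm:Pole}
Let $a\ge1$, and let $P\in S_{\le p}$ not vanish identically on $X_z$. If $P/\ell_z^a\in U$, then $\dim U\ge N(r-p)$.
\end{lemma}

\begin{proof}
Choose derivations $\delta_1,\dots,\delta_d$ of $\bC$ over $k$ extending $\prt/\prt z_1,\dots,\prt/\prt z_d$. They act on $R_r$ through the coefficients and preserve $U$. We have
\[
\delta_i\bigl(M/\ell_z^{b}\bigr)=(b\,t_iM+\ell_z\,\delta_iM)/\ell_z^{b+1}.
\]
So for every monomial $t^J$ of degree $j$, the space $U$ contains an element of the form $(t^JP+\ell_zP_J)/\ell_z^{a+j}$ whose numerator lies in $S_{\le p+j}$.

For each $j\le r-p$ choose monomials forming a basis of $S_j$. We claim that the corresponding $N(r-p)$ elements of $U$ are linearly independent. Take a nontrivial linear combination of them, and let $j$ be the largest degree that occurs. Multiplying by the unit $\ell_z^{a+j}$ gives an element $hP+\ell_zP'$ of $S_{\le r}$ with $0\ne h\in S_j$. Neither $h$ nor $P$ vanishes identically on the irreducible variety $X_z$. So this element is nonzero in $S_{\le r}$, and hence in $R_r$.
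\end{proof}

The second lemma allows a factor of unbounded degree in the numerator.

\begin{lemma}\label{Lm:Unit}
Let $Z\in(R_r)^d$ be defined over $k$, with $Z(0)\ne0$, and let $0\ne\alpha\in S_p$. If $(Z\cdot z)\alpha/\ell_z\in U$, then $\dim U\ge N(r-p)$.
\end{lemma}

\begin{proof}
The condition on $\alpha$ is a homogeneous linear system with coefficients in $k[z]$. We may therefore assume that the coordinates of $\alpha=\alpha(z;t)$ lie in $k[z]$. The inclusion is then a polynomial identity in $z$, and it remains true when $z$ is replaced by $z/\eps$. Let $e$ be the degree of $\alpha$ in $z$, and let $\alpha_0$ be its part of degree $e$.

Let $U_\eps$ be the image of $U$ under the automorphism $t\mapsto\eps t$ of $R_r$. As $\eps\to0$, the space $U_\eps$ converges to the span $U_0$ of the lowest-degree forms of the elements of $U$. The space $U_0$ is defined over $k$ and has the same dimension as $U$. Now
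\[
\frac{(Z(\eps t)\cdot z)\,\eps^e\alpha(z/\eps;t)}{\ell_z}\in U_\eps ,
\]
and in the limit $(Z(0)\cdot z)\,\alpha_0/\ell_z\in U_0$. The number $Z(0)\cdot z$ is nonzero, and $\alpha_0$ is a nonzero element of $S_p$. Apply Lemma \ref{Lm:Pole} to $U_0$.
\end{proof}

We shall use these lemmas as follows. Given a vertex $v$, take $z=x_v$ and let $k=k_v$ be the field generated by the coordinates of the other vertices. Separating the facets that contain $v$, we write
\begin{equation}\label{eq:Split}
\Psi=A+\frac{Z\cdot z}{\ell_v},\qquad
\nabla_v\Psi=\frac{Z}{\ell_v}+\frac{(Z\cdot z)\,t}{\ell_v^2},
\end{equation}
with $A\in k_v(t)$ and $Z\in k_v(t)^d$. Here $Z(0)\cdot z=\sum_{\si\ni v}c_\si\det x_\si$. This is nonzero, because distinct maximal minors of a generic matrix are linearly independent over $\bQ$. In particular $Z(0)\neq0$.

\section{Algebraic independence of moments}\label{Sec:Rank}

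\subsection{Arbitrary types}

We allow polynomial coefficients in the next statement, since they will be needed in Section \ref{Sec:Unique}.

\begin{proposition}\label{Pp:Main}
Let $B$ be a set of vertices, and let $V\subset S_{\le p}$ be a subspace spanned by monomials. Suppose that
\[
\sum_{v\in B}a_v\cdot\nabla_v\Psi\equiv b,\qquad a_v\in V^d,\quad b\in S_{\le p},
\]
and that
\begin{equation}\label{eq:Count}
N(r-p-1)>d(d+1)(|B|-1)\dim V+dN(p)+N(p+1).
\end{equation}
Then $a_v\cdot t$ vanishes on $X_v$ for every $v\in B$.
\end{proposition}

\begin{proof}
Fix $v\in B$ and use the notation \eqref{eq:Split}. For $u\ne v$ we have
\[
\ell_v\,\prt_{u,i}\Psi=\prt_{u,i}A+\sum_{j=1}^dz_j\bigl(\prt_{u,i}Z_j-t_j\,\prt_{u,i}A\bigr).
\]
This is a linear combination of $d+1$ functions defined over $k_v$. Hence $\ell_v\sum_{u\in B\setminus\{v\}}a_u\cdot\nabla_u\Psi$ lies in a subspace $U_1\subset R_r$ which is defined over $k_v$ and has dimension at most $d(d+1)(|B|-1)\dim V$.

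Multiply the component of degree $j$ of $a_v\cdot t$ by $(z\cdot t)^{p+1-j}$, and add the results. This gives $\alpha\in S_{p+1}$ such that $a_v\cdot t=\alpha+\ell_v\beta$ with $\beta\in S_{\le p}$. By \eqref{eq:Split},
\[
\ell_v\,a_v\cdot\nabla_v\Psi=a_v\cdot Z+(Z\cdot z)\beta+\frac{(Z\cdot z)\alpha}{\ell_v}.
\]
Multiplying the given relation by $\ell_v$, we find that $(Z\cdot z)\alpha/\ell_v$ belongs to
\[
U=U_1+\sum_{j=1}^dZ_jS_{\le p}+S_{\le p+1}.
\]
This space is defined over $k_v$, and $\dim U<N(r-p-1)$ by \eqref{eq:Count}. Lemma \ref{Lm:Unit} forces $\alpha=0$.
\end{proof}

\begin{corollary}\label{Cr:Indep}
If $N(r-1)\ge d(d+1)|B|$, then the $d|B|$ derivatives $\prt_{v,i}\Psi$ with $v\in B$ are linearly independent in $R_r$.
\end{corollary}

\begin{proof}
Take $p=0$, $V=\bC$ and $b=0$. Inequality \eqref{eq:Count} holds because $2d+1<d(d+1)$. A linear form vanishing on $X_v$ is zero.
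\end{proof}

Let $e_1,\dots,e_d$ be the standard basis of $\bC^d$. Define derivations $L_i$ and $E_{ij}$ of $\bQ(\xx)$ by
\[
L_i(x_v)=x_{v,i}\,x_v,\qquad E_{ij}(x_v)=x_{v,i}\,e_j .
\]
They are the infinitesimal forms of the substitutions $x_v\mapsto x_v/(1-\eps x_{v,i})$ and $x_v\mapsto x_v+\eps x_{v,i}e_j$. Making these substitutions in \eqref{eq:Psi} shows that
\begin{equation}\label{eq:Proj}
L_i\Psi=\prt_{t_i}\Psi,\qquad E_{ij}\Psi=t_j\,\prt_{t_i}\Psi+\delta_{ij}\Psi .
\end{equation}
In particular, the quantities $\nu_I=(|I|+d)!\,m_I=\prt_t^I\Psi(0)$ satisfy
\begin{equation}\label{eq:Raise}
L_i\nu_I=\nu_{I+e_i}.
\end{equation}
Thus all moments are derivatives of the volume, and the standard prolongation arguments of differential algebra \cite{Ko} apply to them.

\begin{proof}[Proof of Theorem \ref{Th:All}(i) and (iii)]
Assertion (i) follows from \eqref{eq:rho} and Corollary \ref{Cr:Indep}.

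For (iii), suppose that the moments of order at most $s$ are dependent, where $r:=2d(d+1)s\le n^{1/d}$. The volume is nonconstant, so $s\ge1$. List the $\nu_I$ in graded lexicographic order. Some $\nu_{I_0}$ with $|I_0|\le s$ is algebraic over its predecessors. If $\nu_I$ has this property, then so has $\nu_{I+e_i}$, as one sees by applying $L_i$ to the minimal equation of $\nu_I$. Hence every $\nu_{I_0+J}$ has this property, and
\[
\rho(r)\le N(r)-N(r-s)\le s\binom{r+d-1}{d-1}=\frac{sd}{r}N(r-1)=\frac{N(r-1)}{2(d+1)}.
\]
On the other hand $N(r-1)\le r^d\le n$, so we can apply Corollary \ref{Cr:Indep} to a set of $\lfloor N(r-1)/(d(d+1))\rfloor$ vertices. This gives $\rho(r)>N(r-1)/(d+1)-d$. The two estimates are incompatible, because $N(r-1)\ge r\ge2d(d+1)$.
\end{proof}

\subsection{Types with few edges}

The factor $d+1$ in Proposition \ref{Pp:Main} comes from the multiplication by $\ell_v$. At a vertex of small degree this step can be avoided.

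\begin{lemma}\label{Lm:Light}
Let $v$ be a vertex of degree at most $\Delta$, and let $j\ge1$. Let $\cD$ be a complex linear combination of $m$ partial derivatives in the variables $\xx$, each of order at most $j$. Write the part of $\cD$ which has order $j$ and involves only $x_v$ as $h(\nabla_v)$, and suppose that $h(t)\ne0$ in $S_j$. If $\cD\Psi\equiv0$ at the point $\xx$, then
\[
m\ge N\bigl(r-(j+1)(\Delta+1)\bigr).
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:Split}, and let $Q\in k_v[t]$ be the product of the $\ell_u$ over the neighbours $u$ of $v$. A partial derivative of $A$ either vanishes or lies in $k_v(t)$. So $Q^{j+1}\cD A$ lies in a subspace $U$ defined over $k_v$ with $\dim U\le m$. The function
\[
P=(Q\ell_v)^{j+1}\,\cD\bigl(Z\cdot z/\ell_v\bigr)
\]
is a polynomial in $t$ of degree at most $(j+1)(\Delta+1)$, and $P/\ell_v^{j+1}\in U$ by the hypothesis. A pole of order $j+1$ along $\ell_v=0$ arises only when all $j$ differentiations fall on $1/\ell_v$. Therefore
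\[
P=j!\,h\,Q^{j}\,(QZ\cdot z)\quad\text{on }X_v.
\]

The factors $h$ and $Q$ do not vanish identically on $X_v$; for $Q$, note that $\ell_u=(x_v-x_u)\cdot t$ there. Suppose that the polynomial $QZ\cdot z$ does. As $z$ is generic over $k_v$, the same is true with $z/\eps$ in place of $z$, for every rational $\eps\ne0$. Thus $Q(\eps t)Z(\eps t)\cdot z=0$ for $t\in X_v$. Letting $\eps\to0$ gives $Z(0)\cdot z=0$, which is false. So $P$ does not vanish identically on $X_v$, and Lemma \ref{Lm:Pole} applies.
\end{proof}

Suppose now that $K$ has at most $\kappa n$ edges, and put
\[
\Delta=\lceil8\kappa(d+1)\rceil .
\]
Call a vertex \emph{light} if its degree is at most $\Delta$, and \emph{heavy} otherwise. There are at most $2\kappa n/\Delta\le n/(4(d+1))$ heavy vertices.

It suffices to prove Theorem \ref{Th:Sparse} for $n$ large in terms of $d$ and $\kappa$. Indeed, for the remaining $n$ one can enlarge $C$ until (i) is vacuous and (ii) follows from Theorem \ref{Th:All}(ii). As $n\to\infty$ we have
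\begin{equation}\label{eq:Asymp}
N(r_0+c)=(1+o(1))\,dn\ \text{ for each fixed integer }c,\qquad N(r_0+1)-dn\to\infty .
\end{equation}

\begin{proposition}\label{Pp:Sparse}
If $N(r-2\Delta-2)>d|B|$ and $N(r-1)\ge dn/4$, then the derivatives $\prt_{v,i}\Psi$ with $v\in B$ are linearly independent in $R_r$. In particular, $\rho(r)=dn$ for $r\ge r_0+2\Delta+3$.
\end{proposition}

\begin{proof}
Let $\sum_{v\in B}\xi_v\cdot\nabla_v\Psi\equiv0$ with $\xi_v\in\bC^d$. Lemma \ref{Lm:Light} with $j=1$ shows that $\xi_v=0$ for every light $v$. Corollary \ref{Cr:Indep}, applied to the heavy vertices, shows that the other $\xi_v$ vanish too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Sparse}(i)]
Let $C=1+d(\Delta+1)(2\Delta+2+d)$ and $r=r_0-C$. We must show that $\rho(r)=N(r)$. Let $b$ be the largest integer with $db<N(r-2\Delta-2)$, and put $a=N(r)-db$. Then
\[
a\le(2\Delta+2+d)\dim S_r=o(n)
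\]
and
\[
dn>N(r_0-1)\ge N(r)+(C-1)\dim S_r\ge db+d(\Delta+1)a .
\]
For large $n$ we can choose greedily a set $W$ of $a$ pairwise non-adjacent light vertices. By the last inequality, there is a set $B$ of $b$ further vertices adjacent to no vertex of $W$. By Proposition \ref{Pp:Sparse} and \eqref{eq:Asymp}, the derivatives at the vertices of $B$ span a subspace of codimension $a$ in $R_r$.

Now adjoin the derivatives at the vertices of $W$, one vertex at a time. It is enough to show that each step enlarges the current span $U$, unless $U=R_r$. Let $v$ be the next vertex. None of the vertices used so far is adjacent to $v$, so $U$ is defined over $k_v$.

Suppose that all $\prt_{v,i}\Psi$ lie in $U$. Then the components of $\nabla_z(Z\cdot z/\ell_z)$ lie in $U$ identically in $z$. Taking homogeneous parts in $z$ and using Euler's formula, we get $(Z\cdot z)(z\cdot t)^j\in U$ for all $z\in\bC^d$ and all $j\ge0$. When $Z(0)\cdot z\ne0$, the lowest-degree form of this element is a nonzero multiple of $(z\cdot t)^j$. These powers span $S_j$, so $U=R_r$.
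\end{proof}

\section{Uniqueness and the field of moments}\label{Sec:Unique}

\subsection{Comparison of two polytopes}

Suppose that $\rho(r)=dn$, and let $(K',\yy)$ be a competitor with $n'\le n$ vertices and the same moments of order at most $r$. Denote its generating function by $\Psi'$, so that $\Theta:=\Psi-\Psi'\equiv0$.

The field $\bQ(\yy)$ contains the common moments, so its transcendence degree is at least $dn$. Hence $n'=n$, the point $\yy$ is generic, and $\bQ(\xx)$ and $\bQ(\yy)$ have the same algebraic closure $\bF$ in $\bC$. The derivations of $\bF$ form an $\bF$-vector space with the two bases $\{\prt/\prt x_{v,i}\}$ and $\{\prt/\prt y_{u,i}\}$. A derivation $D$ acts on $\bF[[t]]$ through the coefficients, and
\[
D\Psi=\sum_vD(x_v)\cdot\nabla_v\Psi,\qquad D\Theta\equiv0 .
\]
Since $\rho(r)=dn$, the relation $D\Psi\equiv0$ implies $D=0$.

Let $L_i'$ and $E_{ij}'$ be defined like $L_i$ and $E_{ij}$, with $\yy$ in place of $\xx$. Put $D_i=L_i-L_i'$ and $D_{ij}=E_{ij}-E'_{ij}$. By \eqref{eq:Proj},
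\begin{equation}\label{eq:Diff}
D_i\Psi=\prt_{t_i}\Theta-L_i'\Theta,\qquad
D_{ij}\Psi=t_j\,\prt_{t_i}\Theta+\delta_{ij}\Theta-E'_{ij}\Theta .
\end{equation}

\begin{lemma}\label{Lm:Same}
If $D_1=\dots=D_d=0$, then $(K',\yy)$ is a renumbering of $(K,\xx)$.
\end{lemma}

\begin{proof}
The two volumes agree, so by \eqref{eq:Raise} all the $m_I$ agree. Thus $\Psi=\Psi'$ as rational functions on $\bC^d$.

For a $d$-element set $\si$, the hyperplanes $\ell_v=0$, $v\in\si$, meet in a single point, at which no other $\ell_u$ vanishes. At this point the polynomial $\Psi\prod_u\ell_u$ takes the value $c_\si\det x_\si\prod_{u\notin\si}\ell_u$. Every vertex lies in a facet, so $\Psi$ has a pole along every hyperplane $\ell_v=0$. Hence $\Psi$ determines the set $\{x_v\}$, and then the values just computed determine the $c_\si$. The same applies to $\Psi'$, since $\yy$ is generic.
\end{proof}

\begin{lemma}\label{Lm:General}
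In the general case, if $\rho(r-1)=dn$, then $D_1=\dots=D_d=0$.
\end{lemma}

\begin{proof}
Here $\Theta$ has no terms of degree at most $r$. By \eqref{eq:Diff}, the class of $D_i\Psi$ in $R_{r-1}$ vanishes.
\end{proof}

In the harmonic case $\prt_{t_i}$ is not tangent to $X$, and a different argument is needed.

\begin{lemma}\label{Lm:Harm}
In the harmonic case, let $B$ be the set of vertices $v$ with $x_v\notin\{y_1,\dots,y_n\}$. If $N(r-2)\ge2d(d+1)|B|$, then $D_1=\dots=D_d=0$.
\end{lemma}

\begin{proof}
From \eqref{eq:Diff} we obtain
\begin{equation}\label{eq:Syz}
t_jD_i\Psi-D_{ij}\Psi\equiv0 .
\end{equation}
The Euler operator $\sum_it_i\prt_{t_i}$ preserves homogeneous ideals. So \eqref{eq:Diff} also gives $\sum_iD_{ii}\Psi\equiv0$, that is, $\sum_iD_{ii}=0$.

If $v\notin B$, then $D_i(x_v)=D_{ij}(x_v)=0$ by the definitions. We can therefore apply Proposition \ref{Pp:Main} to \eqref{eq:Syz}, with $p=1$ and $V=\operatorname{span}\{1,t_j\}$. Inequality \eqref{eq:Count} holds because $N(2)<d(d+1)$. For $v\in B$ we conclude that $t_j(D_i(x_v)\cdot t)=D_{ij}(x_v)\cdot t$ on $X_v$. After homogenizing, this reads
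\begin{equation}\label{eq:Quad}
t_j\,\bigl(D_i(x_v)\cdot t\bigr)=\bigl(D_{ij}(x_v)\cdot t\bigr)(x_v\cdot t)\quad\text{on }X,\ \text{for all }i,j.
\end{equation}

Thus $D_i(x_v)\cdot t$ vanishes on $X\cap x_v^\perp$. The form $t\cdot t$ is nondegenerate on the hyperplane $x_v^\perp$, whose dimension is at least $2$. So $X\cap x_v^\perp$ spans $x_v^\perp$, and $D_i(x_v)=c_ix_v$ for some numbers $c_i$. Now \eqref{eq:Quad} gives $D_{ij}(x_v)=c_ie_j$. Since $\sum_iD_{ii}=0$, we get $\sum_ic_ie_i=0$, so all $c_i$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:All}(ii)]
By Theorem \ref{Th:All}(i) we have $\rho(r-1)=\rho(r)=dn$. Apply Lemma \ref{Lm:General} or Lemma \ref{Lm:Harm}, and then Lemma \ref{Lm:Same}.
\end{proof}

\subsection{The sharp bound}

For harmonic moments of order $r_0+O(1)$, Lemma \ref{Lm:Harm} can be used only after most of the vertices have been matched. We match them by means of second derivatives. This is in the spirit of the theory of weakly defective varieties \cite{CC}.

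\begin{proof}[Proof of Theorem \ref{Th:Sparse}(ii)]
In the general case take $r=r_0+2\Delta+4$, and combine Proposition \ref{Pp:Sparse} with Lemmas \ref{Lm:General} and \ref{Lm:Same}.

In the harmonic case let $n$ be large, and put
\[
p=\Delta+2,\qquad \Delta_1=\Delta\,N(p),\qquad r=r_0+3\Delta_1+4 .
\]
By Proposition \ref{Pp:Sparse} we have $\rho(r)=dn$, so the preceding subsection applies. Let $u$ be a vertex of $K'$ of degree at most $\Delta$. We shall show that $y_u$ is one of the $x_v$. Put
\[
D=\prt/\prt y_{u,1},\qquad \xi_v=D(x_v),\qquad B=\{v:\xi_v\ne0\}.
\]
The set $B$ is nonempty because $D\ne0$.

\emph{Step 1: the set $B$ is small.} Let $T$ be the $\bF$-span of the classes $\prt_{v,i}\Psi$. The map sending a derivation $D'$ to the class of $DD'\Psi$ modulo $T$ is $\bF$-linear, by the Leibniz rule. We have $DD'\Psi\equiv DD'\Psi'$. The right-hand side vanishes for $D'=\prt/\prt y_{w,i}$ unless $w$ is $u$ or a neighbour of $u$ in $K'$. So the rank of this map is at most $d(\Delta+1)$.

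Suppose that $B$ contains a set $B_0$ of $d(\Delta+1)+1$ vertices of degree at most $\Delta_1$ in $K$. Then there are $c_v\in\bF$, not all zero, with $\sum_{v\in B_0}c_vD\prt_{v,1}\Psi\in T$. This means that $\cD\Psi\equiv0$ for an operator
\[
\cD=\sum_{v\in B_0}c_v\sum_w(\xi_w\cdot\nabla_w)\,\prt_{v,1}+(\text{terms of order one}),
\]
where $w$ runs over $v$ and its neighbours. This operator involves at most $dn+d|B_0|(\Delta_1+1)$ partial derivatives. Choose $v$ with $c_v\ne0$. The second-order part of $\cD$ involving only $x_v$ corresponds to $h=c_v(\xi_v\cdot t)\,t_1$, which is nonzero in the domain $S$. Lemma \ref{Lm:Light} with $j=2$ gives
\[
dn+d|B_0|(\Delta_1+1)\ge N(r_0+1),
\]
contrary to \eqref{eq:Asymp}. Consequently
\[
|B|\le\frac{2\kappa n}{\Delta_1}+d(\Delta+1)\le\frac{n}{4(d+1)N(p)}+O(1).
\]

\emph{Step 2: matching the vertex.} By \eqref{eq:Psi} we have $D\Psi'=b/g$, where $g=\ell_{y_u}^2\prod_w\ell_{y_w}$ and $w$ runs over the neighbours of $u$ in $K'$. Both $b$ and $g$ are polynomials of degree at most $p$. Hence
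\[
\sum_{v\in B}g\,\xi_v\cdot\nabla_v\Psi\equiv b .
\]
Apply Proposition \ref{Pp:Main} with $V=S_{\le p}$. By Step 1 the right-hand side of \eqref{eq:Count} is at most $dn/4+O(1)$, while the left-hand side is at least $dn$. So $g\,(\xi_v\cdot t)$ vanishes on $X_v$ for every $v\in B$.

Fix $v\in B$. As $X_v$ is irreducible and $\xi_v\ne0$, some factor $\ell_{y_w}$ of $g$ vanishes on $X_v$. Then $(x_v-y_w)\cdot t$ vanishes on $X_v$, so $x_v=y_w$. Finally $D(y_w)=\xi_v\ne0$ forces $w=u$.

\emph{Step 3: conclusion.} The type $K'$ has at most $n/(4(d+1))$ vertices of degree greater than $\Delta$, and the points $y_u$ are distinct. So at most $n/(4(d+1))$ of the $x_v$ are missing from $\{y_1,\dots,y_n\}$. Since $N(r-2)\ge dn$, Lemmas \ref{Lm:Harm} and \ref{Lm:Same} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cr:Field}]
By \eqref{eq:Psi} we have $\RR_r\subset\RR\subset\bC[\xx]^G$. Uniqueness with $K'=K$ says that the generic fibre of the moment map of order $r$ is a $G$-orbit. So the induced map from $\bC^{dn}/G$ is birational onto the closure of its image, which is the claim about fields. The algebra $\bC[\xx]^G$ is finitely generated. Write its generators as fractions of elements of $\RR_r$, and let $\DD$ be a common denominator.
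\end{proof}

\section{The exact answer for polygons}\label{Sec:Plane}

In this section $d=2$, the type $K$ is the oriented $n$-cycle, and $N(r)=\binom{r+2}{2}$. We specialize edges to lines and split off these lines one at a time, following Hirschowitz's \emph{m\'ethode d'Horace} \cite{Hi}.

\begin{proof}[Proof of Theorem \ref{Th:Plane}]
Affine maps give a polygon any mean and any positive definite covariance matrix. This proves the dimension formula for $r\le2$, so let $r\ge3$.

Attach to each edge $[a,b]$ of a real polygon two \emph{edge functionals} on the real polynomials of degree at most $r$:
\[
f\mapsto\int_0^1f(a+s(b-a))\,ds,\qquad f\mapsto\int_0^1s\,f(a+s(b-a))\,ds .
\]
If both vanish on $f$, then $f$ has at least two distinct zeros inside the edge. Call $f\mapsto\int f\,d\mu_{K,\xx}$ the \emph{area functional}.

The variation of $\int f\,d\mu_{K,\xx}$ is the boundary integral of $f$ against the normal velocity. If no two consecutive edges are parallel, this velocity can be any function which is affine on each edge. So for generic $\xx$ the derivatives of the area functional span the same space as the $2n$ edge functionals. The transcendence degree in question is therefore one less than the generic rank of the edge functionals together with the area functional. By semicontinuity, it suffices to find one polygon, or a limit of polygons, for which this rank is $\min\{2n+1,N(r)\}$.

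In such a limit we allow \emph{short edges} $[q,q+\eps\tau]$ with $\eps\to0$. Suitable linear combinations of the two functionals of a short edge converge to $f(q)$ and $\prt_\tau f(q)$.

\emph{The configuration.} Split the even numbers in $\{1,\dots,r\}$ into pairs, with at most one number $j_*$ left over. Let $\eta=1$ if $j_*$ exists and $\eta=0$ otherwise. Take a convex $r$-gon and number its sides $1,\dots,r$ so that paired sides are adjacent. Let $h_j$ be an affine function vanishing on side $j$ and positive inside the polygon. Divide side $j$ into $\lceil j/2\rceil$ edges. At the common corner of each pair insert a short edge transversal to both sides. The total number $n_0$ of edges satisfies $n_0\ge r$ and
\[
2n_0=\sum_{j=1}^r(j+1)-\eta=N(r)-1-\eta .
\]
All edge functionals vanish on $h_1\cdots h_r$, and the area functional does not.

\emph{Claim.} Let all edge functionals vanish on $f$. If $j_*$ exists, suppose also that $f$ has $j_*+1$ zeros on the line $h_{j_*}=0$ which lie on none of the other lines. Then $f$ is a constant multiple of $h_1\cdots h_r$.

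We argue by descending induction on $j$. Let $f=h_r\cdots h_{j+1}\,g$ with $\deg g\le j$. It is enough to find $j+1$ zeros of $g$ on the line $h_j=0$. For odd $j$ the edges on side $j$ supply them, and for $j=j_*$ they exist by assumption. Otherwise the edges supply $j$ zeros inside the side, and $j$ is paired with some $j'$ at a corner $q$. If $j'<j$, then $f(q)=0$ gives $g(q)=0$. If $j'>j$, then $h_{j'}$ is the only one of the extracted factors vanishing at $q$, and $\prt_\tau f(q)=0$ gives $g(q)=0$. The claim follows.

If $\eta=0$, the claim shows that our $2n_0+1=N(r)$ functionals form a basis of the dual space.

Let $\eta=1$. Impose the one extra condition that $f$ vanish at a point of the line $h_{j_*}=0$ lying outside the polygon and on no other line. The claim then shows that the common kernel of the $2n_0=N(r)-2$ edge functionals has dimension at most $2$. So they are independent, and they remain so when the area functional is added. If instead we subdivide one edge on side $j_*$, the claim shows that the functionals of the resulting $(n_0+1)$-gon span the dual space.

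\emph{Other values of $n$.} The two functionals of an edge are independent linear combinations of the four functionals of any two parts into which it is divided. So further subdivisions give rank $N(r)$ for all $n>n_0$. Removing subdivision points and short edges gives rank $2n+1$ for $r\le n\le n_0$. For $3\le n<r$, the functionals are already independent on polynomials of degree at most $n$, by the case $r=n$. This proves the dimension formula.

\emph{Uniqueness.} For $r<r_1$ the transcendence degree is less than $2n$, so the generic polygon is not determined. For $r=r_1$ it equals $2n$. Suppose that a competitor has the same normalized moments of order at most $r_1+1$. As in Section \ref{Sec:Unique}, it is generic and defines the same field $\bF$. By \eqref{eq:Raise},
\[
L_i\Bigl(\frac{\nu_I}{\nu_0}\Bigr)=\frac{\nu_{I+e_i}}{\nu_0}-\frac{\nu_I}{\nu_0}\cdot\frac{\nu_{e_i}}{\nu_0}.
\]
Hence $L_i$ and $L_i'$ agree on the normalized moments of order at most $r_1$, and therefore on $\bF$. The same formula now shows by induction that all normalized moments agree. So $\Psi'$ is proportional to $\Psi$. By the proof of Lemma \ref{Lm:Same}, the two polygons have the same vertices and the same edges.
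\end{proof}

\section{Further outlook}\label{Sec:Outlook}

\subsection*{1.} For $d\ge3$, is the transcendence degree of the normalized moments of order at most $r$ always $\min\{dn,\binom{r+d}{d}-1\}$? Our methods leave a bounded number of orders undecided for types with $O(n)$ edges. For arbitrary types, such as neighbourly polytopes with $d\ge4$, they lose a constant factor in the order.

\subsection*{2.} Corollary \ref{Cr:Field} says that every moment is a rational function of the moments of low order, but the proof does not produce these functions. Can the vertices be computed from moments of order $O(r_0)$ in time polynomial in $n$? It would also be useful to have an explicit denominator $\DD$, like the Toeplitz determinant in \cite{BFS}.

\subsection*{3.} Our arguments move one vertex at a time. Do the same bounds hold for generic simple polytopes, where the free parameters are the facet hyperplanes?

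\end{document}
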